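\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=22mm,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\loc}[1]{\mathsf{#1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Devil's number of the Rubik's cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the shortest sequence of moves whose repetition solves the Rubik's cube from every position has length 34,326,986,725,785,600, and that any two distinct positions are joined by a sequence of moves that visits every position exactly once.
\end{abstract}

\maketitle

The \emph{Rubik's cube group $G$} is generated by the clockwise quarter turns $U,D,R,L,F,B$ of the top, bottom, right, left, front and back face of the $3\times3\times3$ cube.
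Its $8!\cdot 3^7\cdot 12!\cdot 2^{10}$ elements are called \emph{positions}.
A \emph{move} is a quarter turn of a face in either direction, or a half turn.
A \emph{Devil's algorithm} is a finite sequence of moves that, when repeated from an arbitrary starting position, reaches the solved position at some moment, possibly in the middle of a repetition.
The \emph{Devil's number} is the minimum length of such a sequence.

\begin{theorem}
\label{thm:devil}
The Devil's number is $|G|/1260=34{,}326{,}986{,}725{,}785{,}600$, and it is attained by a sequence of quarter turns.
\end{theorem}

The \emph{parity} of a position is the parity of its permutation of the corner pieces.
Every quarter turn changes it.

\begin{theorem}
\label{thm:lace}
For any two distinct positions~$x$ and~$y$, some sequence of moves leads from~$x$ to~$y$ and visits every position exactly once.
It can be chosen to contain no half turn if $x$ and~$y$ have opposite parity, and exactly one half turn otherwise.
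\end{theorem}

Finding the Devil's number is a folklore problem; see~\cite{Ant}, and see~\cite{Sch} for background on tours of puzzles.
The lower bound in Theorem~\ref{thm:devil} is well known.
Norskog~\cite{Nor12} found by computer a Hamilton cycle in the Cayley graph of~$G$ with respect to the quarter turns.
This gives the upper bound~$|G|$, and we know of no substantially smaller one before this work.
Theorem~\ref{thm:devil} yields a Hamilton cycle that is 1260-symmetric in the sense of~\cite{GMM24}.
Theorem~\ref{thm:lace} confirms for the Rubik's cube, with and without half turns, the \emph{strong Lov\'asz conjecture}~\cite{DW15,QKSM26}, according to which a connected Cayley graph of degree at least~3 has a Hamilton path between any two vertices, except two from the same class of a bipartition.
Quan, Kim, Subercaseaux and Mackey~\cite{QKSM26} studied this conjecture for Rubik's puzzles, and proved it for the $2\times2\times2$ cube and some smaller puzzles.

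Our proofs need no computer.
They rely on Fink's theorem~\cite{Fin07}: \emph{for any partition of the vertices of a hypercube of dimension at least~2 into pairs, the hypercube has a perfect matching that forms a single cycle together with these pairs.}
We apply it to many hypercubes at once, which extends the switching along 4-cycles that goes back to~\cite{Rap59}.
We also use two standard techniques, namely lifting a cycle from a quotient graph (see~\cite{Als89}), and gluing along disjoint alternating cycles indexed by a spanning tree (see e.g.~\cite{Mut24}).

\begin{lemma}
\label{lem:glue}
Let $M$ be a loopless multigraph on a finite set~$V$ with $|V|\geq 3$, and let $\mathcal{Q}$ be a family of hypercubes of dimension at least~2 with vertices in~$V$.
Suppose that
\begin{enumerate}
\item[(i)] for every vertex, its degree in~$M$ and the number of hypercubes containing it add up to~2;
\item[(ii)] the union of~$M$ and all the hypercubes is connected.
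\end{enumerate}
Then we can choose a perfect matching in each hypercube so that these matchings and~$M$ together form a cycle through all of~$V$.
\end{lemma}

\begin{proof}
We use induction on~$|\mathcal{Q}|$.
If $\mathcal{Q}=\emptyset$, then $M$ is connected and 2-regular.
Otherwise, replace each hypercube by a star that joins a new center to all of its vertices.
The resulting multigraph is connected and has even degrees, so it has an Euler tour.
Fix $Q\in\mathcal{Q}$.
Deleting the center of~$Q$ cuts the tour into trails, whose ends partition the vertices of~$Q$ into pairs.
By Fink's theorem, some perfect matching~$N$ of~$Q$ joins these trails to one closed trail.
Hence $M\cup N$ and $\mathcal{Q}\setminus\{Q\}$ satisfy~(i) and~(ii).
\end{proof}

We recall some standard facts about~$G$; see~\cite{Sin81,Ban82}.
An arrangement of the 8 corner pieces and the 12 edge pieces is a position if and only if the two permutations have equal parity, the total twist of the corner pieces is 0 modulo~3, and the total flip of the edge pieces is 0 modulo~2.
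The maximum order of an element of~$G$ is~1260.
We read products from left to right, so a move~$s$ takes the position~$x$ to~$xs$, whereas multiplication from the left renames the pieces.

The group~$G^+$ of even positions is the direct product of the corner group $K\cong\mathbb{Z}_3^7\rtimes \mathrm{Alt}(8)$ and the edge group $\mathbb{Z}_2^{11}\rtimes \mathrm{Alt}(12)$.
A normal subgroup of either factor that induces a nontrivial permutation of the pieces is the whole factor.
Indeed, it induces the entire alternating group by simplicity, and its commutators with pure twists or flips generate all pure twists or flips.
In particular, $G^+$ equals its commutator subgroup.

We name locations by their faces in lower case, and pieces by their locations in the solved position.
Tracing the pieces gives
\begin{align*}
\kappa&:=FUF^{-1}U^{-1}=(\loc{ufl},\loc{fdl})^*\,(\loc{ufr},\loc{urb})^*\,(\loc{uf},\loc{ur},\loc{lf}),\\
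g&:=RU^2D^{-1}BD^{-1}\\
&\phantom{:}=(\loc{ufr},\loc{ful},\loc{blu})^*\,(\loc{ubr},\loc{fdl},\loc{dfr},\loc{rbd},\loc{ldb})^*\,(\loc{uf},\loc{lb},\loc{dr},\loc{fr},\loc{ul},\loc{ur},\loc{bu})^*\,(\loc{br},\loc{dl})^*\,(\loc{df},\loc{db}).
\end{align*}
Here the order of the letters records where the stickers go, and an asterisk means that a piece returns twisted or flipped after one round.
Thus $\kappa^3$ acts trivially on the edge pieces, and it is an involution that swaps two pairs of corner pieces.
The even position~$g$, a classical example of maximum order, has order~45 on the corner pieces and order~28 on the edge pieces.
On the latter, $g^{14}$ flips two pieces in place and fixes the others.

Let $A:=\langle U,D\rangle$, $A':=\langle R,L\rangle$ and $H:=\langle A,A'\rangle$.
We call the cosets~$xA$ and~$xA'$ \emph{horizontal} and \emph{vertical blocks}, respectively.
The quarter turns within a block form a Cartesian product of two 4-cycles, which is a 4-dimensional hypercube.

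The cosets of~$H$ have the following well-known description.
In each edge location, mark the side in the top or bottom face if there is one, and otherwise the side in the front or back face.
Copy these marks onto the pieces in the solved position, and let $\varphi(x)$ be the set of edge pieces whose mark in position~$x$ disagrees with the mark of their location.
The values of~$\varphi$ are the 2048 sets of even size.
The moves $U,D,R,L$ preserve~$\varphi$, whereas $F^{\pm1}$ changes it by symmetric difference with the four edge pieces in the front face.

We check that the sets $\varphi^{-1}(Y)$ are exactly the cosets~$xH$, for which it is enough to show $|H|\geq|G|/2048=12!\,|K|$.
On the corner pieces, $RL^{-1}$ acts as a rotation of the entire cube, which conjugates $U$ and~$D$ to the turns $F$ and~$B$.
So $H$ and~$G$ induce the same group on the corner pieces.
The element $\kappa':=RUR^{-1}U^{-1}\in H$ is a rotated copy of~$\kappa$, and hence the conjugates of~$(\kappa')^3$ in~$H$ generate~$K$.
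On the 12 edge locations, $H$ is transitive and contains the 7-cycle~$RU$, so it is primitive.
It also contains the 3-cycle~$\kappa'$ and the odd permutation~$U$, so by Jordan's theorem it induces all $12!$ permutations, as required.

\begin{proof}[Proof of Theorem~\ref{thm:devil}]
Repeating a sequence of $\ell$ moves produces at most $1260\,\ell$ different partial products, and for a Devil's algorithm these must be all of~$G$.
This is the lower bound.

For the upper bound, let $C:=\langle g\rangle$, and let $X$ be the multigraph whose vertices are the cosets~$Cx$, and in which each quarter turn~$s$ leads along an edge from~$Cx$ to~$Cxs$.
As $g$ is even, each vertex has a well-defined parity, and $X$ is bipartite.
We will find a Hamilton cycle in~$X$ whose moves, read from the vertex~$C$, have product~$g$.
The partial products of these $|G|/1260$ moves represent each coset once, so 1260 repetitions run through all of~$G$, as desired.

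Every element of~$C$ has odd order on the corner pieces, while $A$ and~$A'$ are 2-groups that act faithfully on them.
Hence $C$ meets all conjugates of~$A$ and~$A'$ trivially, and every block maps injectively to~$X$.
We also refer to the images as blocks.
Every vertex of~$X$ lies in one horizontal and one vertical block.

Let $\rho:=R^2L^2$ and $\tau:=U^2D^2$.
These two involutions commute, since both preserve the set of pieces that both of them move, and act on it as rotations by~$180^\circ$ about perpendicular axes.
So the set $T:=A\cup A\rho A$ has at most $16+128=144$ elements.
We say that positions~$x$ and~$y$ \emph{clash} if $y\in CxT$, which is a symmetric relation.
Every element of~$A\rho A$ exchanges the four top corners with the four bottom corners, so it has even order on the corner pieces, and therefore
\begin{equation}
\label{eq:self}
x\notin CxA\rho A\quad\text{for all }x\in G.
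\end{equation}

A \emph{chain} is a sequence of even positions $x_0,\ldots,x_m$ with $x_m\in Cx_0$ and $x_i=x_{i-1}s_ia_i$ for $1\leq i\leq m$, where $s_i$ is a quarter turn and $a_i$ is an odd element of~$A$.
Its \emph{stops} are $x_1,\ldots,x_m$, its \emph{links} are the edges of~$X$ given by the move~$s_i$ at~$Cx_{i-1}$, and its \emph{gain} is the number $k\in\mathbb{Z}_{1260}$ with $x_m=g^kx_0$.

\smallskip
We begin by selecting chains that connect the cosets of~$H$, have total gain~1, and have no two clashing stops.
Color the edge pieces by the cycles of~$g$: the pieces of the 7-cycle get color~1, the pieces $\loc{br},\loc{dl}$ get color~2, the pieces $\loc{df},\loc{db}$ get color~3, and $\loc{fl}$ gets color~4.
The \emph{signature} of a position is the multiset of colors of the pieces in the \emph{equator}, i.e., in the locations $\loc{fl},\loc{fr},\loc{bl},\loc{br}$.
It is invariant under left multiplication by~$C$ and right multiplication by~$T$, so clashing positions have equal signatures.

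The first chain is $x_0=1$, $x_1=R\cdot U^2D^{-1}$, $x_2=x_1\cdot B\cdot D^{-1}=g$, with gain~1.
Its two stops have the signatures $\{1,1,1,4\}$ and $\{1,1,2,4\}$, so they do not clash.

All other chains have $m=12$ and are given by $x_{2i}=w\kappa^i$ and $x_{2i+1}=w\kappa^iFU$ for an even position~$w$.
They have gain~0, because $\kappa^6=1$.
Let $p_0,p_1,p_2,q,r,b,b'$ be the pieces that $w$ has in the locations $\loc{fl},\loc{ur},\loc{uf},\loc{fr},\loc{df},\loc{bl},\loc{br}$, in this order.
The turns~$F$ and~$F^{-1}$ between~$x_0$ and~$x_2$ act on the edge pieces $\{p_0,p_2,q,r\}$ and $\{p_1,p_2,q,r\}$, so
\begin{equation}
\label{eq:flip}
\varphi(x_2)=\varphi(w)\sd\{p_0,p_1\}.
\end{equation}
We call $w$ \emph{admissible} if $p_0,p_1,p_2,q$ have four different colors, and $r$ and~$q$ have different colors.

We claim that for admissible~$w$, no two of the 12 stops clash.
The equator of~$x_{2i}$ holds the pieces $p_i,q,b,b'$, and the equator of~$x_{2i+1}$ holds $p_{i+2},r,b,b'$, where indices of~$p$ are taken modulo~3.
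This gives six different signatures, so only $x_i$ and~$x_{i+6}$ could clash.
We have $x_{i+6}=x_iz$ for a conjugate~$z$ of~$\kappa^3$, so a clash means that $zt$ is conjugate to an element of~$C$ for some~$t\in T$.
For $t=1$ this is impossible, as $z$ has order~2 on the corner pieces.
Every other~$t\in T$ has even order on the edge pieces, since $A$ acts faithfully on them and every element of~$A\rho A$ swaps $\loc{fr}$ and~$\loc{br}$.
As $z$ is trivial on the edge pieces, some power of~$t$ would act on them like a conjugate of~$g^{14}$, and would thus flip two of them in place.
This contradicts $t\in H$, and the claim follows.

Join two even sets of edge pieces if their symmetric difference consists of two pieces of different colors.
This graph is connected, and we go through the 2047 edges of a spanning tree one by one.
For the edge between $Y$ and $Y\sd\{p_0,p_1\}$, pick pieces~$p_2$ and~$q$ of the two remaining colors, and a fifth piece~$r$ whose color differs from that of~$q$.
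This is possible, as no color has more than seven pieces.
The number of even positions~$w$ that satisfy $\varphi(w)=Y$ and have these five pieces in the locations specified above is
\[
\tfrac{7!}{2}\cdot\tfrac{8!}{2}\cdot3^7>10^{11},
\]
and all of them are admissible.
Fewer than $12\cdot2047$ stops have been selected so far, and each of them clashes with at most $1260\cdot144$ positions.
Each of the 12 new stops is obtained from~$w$ by right multiplication with a fixed element, so at most
\[
12\cdot(12\cdot2047)\cdot1260\cdot144<6\cdot10^{10}
\]
choices of~$w$ create a clash with an earlier stop.
We take any other choice.
This finishes the selection of the chains.

\smallskip
Next we build a Hamilton cycle in~$X$.
For each stop~$x_i$, we call the horizontal block of~$X$ that contains~$Cx_i$ \emph{special}.
As stops do not clash, these blocks are distinct, so each of them contains exactly two ends of links, namely the odd vertex~$Cx_{i-1}s_i$ and the even vertex~$Cx_i$.
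Vertices of opposite parity in a 4-dimensional hypercube are not antipodal.
We can therefore split the block into two 3-dimensional hypercubes, one of which contains both ends, and we call the other one \emph{free}.
The six remaining vertices of the first half have a perfect matching: take three parallel edges if the two ends are adjacent, and otherwise every second edge of the 6-cycle on these vertices.

Let $M$ consist of all links and of these three edges from each special block.
Let $\mathcal{Q}$ consist of all vertical blocks, all horizontal blocks that are not special, and the free halves of the special blocks.
Then condition~(i) of Lemma~\ref{lem:glue} holds.

To verify~(ii), consider a vertex~$v$ of a special block outside the free half.
Its antipode $v\tau=v\rho\tau\rho$ lies in the free half.
The steps from~$v$ to~$v\rho$ and from~$v\rho\tau$ to~$v\tau$ stay within vertical blocks.
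The step from~$v\rho$ to~$v\rho\tau$ stays within a horizontal block, which is not special, by~\eqref{eq:self} and because different stops do not clash.
Hence each special block lies in one component of the union of~$M$ and~$\mathcal{Q}$.
The same is then true for all blocks, and so for the image of each coset~$xH$.
By~\eqref{eq:flip} and our use of a spanning tree, the links connect all these images.
Lemma~\ref{lem:glue} now gives a Hamilton cycle in~$X$.
It alternates between two perfect matchings: the matching~$N'$ chosen in the vertical blocks, and a matching~$N$ made of the links and of edges in horizontal blocks.
We orient the cycle so that it leaves even vertices along~$N$ and odd vertices along~$N'$.

\smallskip
Lastly, we compute the product of the moves along this cycle.
Choose a representative~$\bar v\in G$ of each vertex~$v$, with $\bar C=1$.
For $y\in G$, define $\omega(v,y)\in\mathbb{Z}_{1260}$ by $\bar v\,y=g^{\omega(v,y)}\,\overline{vy}$.
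Then
\begin{equation}
\label{eq:cocycle}
\omega(v,yz)=\omega(v,y)+\omega(vy,z),
\end{equation}
so the product is~$g^\Omega$, where $\Omega$ is the sum of~$\omega$ over all steps of the cycle.
By~\eqref{eq:cocycle}, the map $\theta(y):=\sum_{v\text{ even}}\omega(v,y)$ is a homomorphism from~$G^+$ to~$\mathbb{Z}_{1260}$ (the transfer).
It vanishes, as $G^+$ equals its commutator subgroup.

Consider the image in~$X$ of a horizontal block~$xA$.
For its vertex $v=Cxa$, where $a\in A$ is unique, define $h(v)$ by $xa=g^{h(v)}\bar v$.
Then $\omega(v,y)=h(vy)-h(v)$ for all~$y\in A$.
Thus all perfect matchings of the block, directed from even to odd vertices, have the same sum of~$\omega$.
A block that is not special therefore contributes to~$\Omega$ the sum of $\omega(v,U)$ over its even vertices~$v$.
In the special block of the stop~$x_i$, the matching misses~$Cx_i$ and~$Cx_{i-1}s_i$, so the contribution is this sum plus
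\[
h(Cx_i)-h(Cx_{i-1}s_i)=\omega(Cx_{i-1}s_i,a_i).
\]
By~\eqref{eq:cocycle}, these extra terms and the contributions $\omega(Cx_{i-1},s_i)$ of the links add up along each chain to $\omega(Cx_0,x_0^{-1}x_m)$, which is the gain of the chain.
In the same way, each vertical block contributes the sum of $\omega(v,R)$ over its odd vertices~$v$.
The total gain is~1, so
\[
\Omega=\sum_{v\text{ even}}\omega(v,U)+\sum_{v\text{ odd}}\omega(v,R)+1=\theta(UR)+1=1,
\]
and the product is~$g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lace}]
A \emph{tour} of a set of positions is a sequence of moves that visits each of these positions once and no others, and that contains no half turn if its ends have opposite parity, and exactly one otherwise.
We first show that every coset of~$H$ has a tour between any two distinct positions~$x$ and~$y$ in it.
After multiplying from the left, we may assume that $x=1$ and $y\in H$.

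Let $I$ be the graph whose nodes are the blocks in~$H$, and in which every position of~$H$ is an edge between its two blocks.
This graph is connected and 16-regular, it is simple because $A\cap A'=\{1\}$, and $H$ acts transitively on its edges.
By a theorem of Watkins~\cite{Wat70}, the connectivity of a connected edge-transitive graph equals its minimum degree.
By a theorem of Tutte~\cite{Tut63}, any two nodes of a 3-connected graph are joined by an induced path such that deleting the nodes of the path leaves a connected graph.
Among all such paths in~$I$ that lead from a block containing~$x$ to a block containing~$y$, let $P=(Q_0,\ldots,Q_m)$ be a shortest one, where $m=0$ is allowed.
For $1\leq i\leq m$, let $x_i$ be the position shared by~$Q_{i-1}$ and~$Q_i$, and let $x_0:=x$ and $x_{m+1}:=y$.
These positions are distinct.
Indeed, if $x_0=x_1$, then we could drop~$Q_0$ from~$P$, as $Q_0$ has a neighbor outside~$P$, and likewise at the other end.
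As $P$ is induced, every position of~$H$ other than $x_1,\ldots,x_m$ lies in a block outside~$P$.

In each~$Q_i$, take a directed Hamilton cycle, and the perfect matching formed by its edges from even to odd positions.
Let $M_i$ be the symmetric difference of this matching and the segment of the cycle from~$x_i$ to~$x_{i+1}$.
In~$M_i$, the position~$x_i$ has degree~0 if it is even and degree~2 if it is odd, the position~$x_{i+1}$ has degree~2 if it is even and degree~0 if it is odd, and all other positions of~$Q_i$ have degree~1.
If $y$ is even, then we make one adjustment.
By symmetry, any path with two edges in a hypercube lies on a Hamilton cycle.
So we can choose the cycle in~$Q_m$ to pass through $ys^{-1},y,ys$ for a quarter turn~$s$, and in~$M_m$ we replace the two edges at~$y$ by the half turn between $ys^{-1}$ and~$ys$.

Let $M$ consist of $M_0,\ldots,M_m$ and an auxiliary edge between~$x$ and~$y$, and let $\mathcal{Q}$ consist of the blocks in~$H$ outside~$P$.
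The positions $x_1,\ldots,x_m$ have degree~2 in~$M$, all other positions in the blocks of~$P$ have degree~1, and the rest have degree~0.
This is condition~(i) of Lemma~\ref{lem:glue}.
The union of~$\mathcal{Q}$ is connected by the choice of~$P$.
Each~$M_i$ has at most two vertices of degree~2, so it has no cycle.
Consequently, each of $x_1,\ldots,x_m$ is joined by a path in some~$M_i$ to a position of degree~1, which lies in a block of~$\mathcal{Q}$.
So~(ii) holds as well.
Deleting the auxiliary edge from the cycle given by Lemma~\ref{lem:glue} leaves a tour of~$H$ from~$x$ to~$y$.

\smallskip
We now string the cosets together.
Let $J$ be the graph on the even sets of edge pieces in which two sets are adjacent if their symmetric difference has size~4.
Consider a path $(Y_0,\ldots,Y_k)$ in~$J$ with $k\geq1$, and positions~$x$ and~$y$ with $\varphi(x)=Y_0$ and $\varphi(y)=Y_k$.
For $0\leq i<k$, choose a position~$z_i$ with $\varphi(z_i)=Y_i$ and with parity opposite to that of~$x$, whose front face holds the four pieces $Y_i\sd Y_{i+1}$.
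There is more than one choice, so we can ensure $z_{k-1}F\neq y$.
As $\varphi(z_iF)=Y_{i+1}$, the tours of single cosets from~$x$ to~$z_0$, from~$z_{i-1}F$ to~$z_i$ for $0<i<k$, and from~$z_{k-1}F$ to~$y$ combine to a tour of these $k+1$ cosets from~$x$ to~$y$.
Only its last part can contain a half turn.

The graph~$J$ is a connected Cayley graph of~$\mathbb{Z}_2^{11}$, and it contains triangles.
Chen and Quimpo~\cite{CQ81} proved that every connected non-bipartite Cayley graph of a finite abelian group with degree at least~3 has a Hamilton path between any two vertices.
This settles the case $\varphi(x)\neq\varphi(y)$.

If $\varphi(x)=\varphi(y)=Y$, then take a tour of this coset from~$x$ to~$y$, and a quarter turn on it, say from~$z$ to~$zs$.
This turn exchanges exactly one edge piece of the front face, so $Y':=\varphi(zF)$ and $Y'':=\varphi(zsF)$ are distinct neighbors of~$Y$ in~$J$.
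Extend $Y\sd Y'$ and $Y\sd Y''$ to a basis of~$\mathbb{Z}_2^{11}$ consisting of sets of size~4.
This basis defines a spanning hypercube in~$J$, so $(Y',Y,Y'')$ lies on a Hamilton cycle, and $J-Y$ has a Hamilton path from~$Y'$ to~$Y''$.
We obtain a tour of the other 2047 cosets from~$zF$ to~$zsF$, and it has no half turn, as these two positions have opposite parity.
Inserting it between~$z$ and~$zs$ gives a tour of~$G$ from~$x$ to~$y$.
\end{proof}

For ends of opposite parity, the argument for~$H$ applies to any finite bipartite Cayley graph whose generators split into two sets that generate trivially intersecting subgroups, each with a hypercube of dimension at least~2 as its Cayley graph.
For example, splitting the simple reflections by a 2-coloring of the diagram proves the strong Lov\'asz conjecture for the standard Cayley graphs of the Coxeter groups $E_6$, $E_7$, $E_8$, $F_4$ and~$H_4$; for the types $A_n$, $B_n$ and~$D_n$ see~\cite{Als15}.

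\end{document}
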